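# Inverse Anderson Transition with Uncorrelated Disorder in Aharonov-Bohm Cages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder can release particles from an Aharonov-Bohm (AB) cage. In the exactly solved chain realized with ultracold atoms, this requires perfectly anticorrelated binary potentials, whose randomness can be gauged away. Here we establish an inverse Anderson transition driven by independent on-site potentials. We extend the π-flux rhombic chain to any regular graph and prove that the resulting cage is dual to the standard Anderson model with the reciprocal potential. The duality preserves the spectral type for almost every disorder strength, and the conductivity up to bounded factors. For suitable couplings, we also prove that weak disorder leaves all states localized. Combined with recent results on the Anderson model, this yields a three-dimensional cage that is an insulator at weak disorder and a metal with finite, nonzero conductivity at strong disorder. The corresponding cages in one and two dimensions have no metallic phase.

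---

**Introduction.** Wave transport can be stopped by random scattering [1] or, in a clean lattice, by destructive interference. AB caging is the extreme case of the second mechanism: every band is flat, and a particle never leaves a finite cluster [2]. Goda, Nishino and Matsuda found numerically that increasing uncorrelated disorder can turn a three-dimensional flat-band insulator into a metal [3]. Further evidence for this inverse Anderson transition has come from projected flat-band models [4] and from flat bands with nontrivial quantum metric [5]. These studies rest on numerics and approximate theory.

The exact benchmark is Longhi's rhombic chain [6], realized in a momentum lattice by Li *et al.* [7] and later given non-Abelian and topological variants [8]. The two outer sites of each cell carry exactly opposite potentials of fixed magnitude. As Longhi showed, a gauge transformation removes the random signs. The observed ballistic motion is therefore that of a periodic chain, and no disordered insulating phase precedes it. To our knowledge, no published work proves a metallic phase for an AB cage with uncorrelated disorder. Meanwhile, preprints from 2026 give proofs of extended states and diffusion in the ordinary Anderson model at weak disorder, and of localization in two dimensions [9–11]. They start from a dispersive band, so they do not apply directly to a cage.

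In this Letter, we connect the two problems by an exact duality (Theorem 1), prove localization at weak disorder (Theorem 2), and deduce the transition (Theorem 3). Theorems 1 and 2 use none of the 2026 preprints. All proofs are in the Supplemental Material below.

Several ingredients have precedents. Reciprocal couplings appear in the standard scattering formula used for point impurities in Landau levels [12], and energy-dependent Anderson models arise for quantum graphs [13]. Elgart and Sodin used a strong-to-weak disorder correspondence for sublattice disorder [14], and such disorder is known numerically to enhance transport [15]. The new step is to make the dual of a cage exactly the nearest-neighbor Anderson model, and to carry continuous spectrum and transport across this energy-dependent correspondence.

**Theoretical model.** Take a graph of degree $\nu$, either $\mathbb Z^d$ with $\nu=2d$ or the Bethe lattice with $\nu\ge3$. Each vertex $x$ carries $\nu+1$ rim sites. Their span has an orthonormal basis of modes: one mode $r_{x,e}$ for each bond $e$ at $x$, and one more, $r_{x,0}$. Each bond carries a hub $a_e$. Each vertex also has a side arm made of a hub $a_x$ and an end site $s_x$. In units of the coupling,

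$$
H_0=\sum_{e=\{x,y\}}|a_e\rangle\big(\langle r_{x,e}|+\langle r_{y,e}|\big)+\sum_x|a_x\rangle\big(\langle r_{x,0}|+\langle s_x|\big)+\text{H.c.}\tag{1}
$$

The physical rim sites form another fixed real orthonormal basis, as in the usual construction of flat-band lattices by local rotations [4]. One of them, the B site, is

$$
b_x=\frac1{\sqrt m}\Big(\sum_{e\ni x}r_{x,e}+\sqrt{m-\nu}\;r_{x,0}\Big),\tag{2}
$$

where $m\ge\nu$ sets its coupling to the side arm. Each bond hub is assigned to the cell of one endpoint, periodically on $\mathbb Z^d$. The cubic cage then has twelve sites per cell.

Amplitudes for passing from one hub to another through different rim sites cancel. Equivalently, $H_0$ is a direct sum of three-level chains, so its spectrum consists of the flat bands $F=\{0,\pm\sqrt2\}$. For $m=\nu=2$ the side arms decouple, and we recover the π-flux chain of Refs. [6,7] with $J=1/\sqrt2$.

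Disorder of strength $W>0$ acts on the B sites:

$$
H=H_0+\sum_xV_x|b_x\rangle\langle b_x|,\qquad V_x=W/u_x .\tag{3}
$$

Unless stated otherwise, the $u_x$ are independent and uniform on $[-1,1]$. The potentials are then independent and symmetrically distributed, with density $W/(2V^2)$ for $|V|\ge W$.

**Duality with the Anderson model.** Let $\mathcal A$ be the adjacency operator of the graph, and let $h_\lambda=\mathcal A+\lambda u$ be the Anderson Hamiltonian built from the same $u_x$. Define the isometry $B$ by $B\delta_x=b_x$, and set $G_0(\zeta)=(\zeta-H_0)^{-1}$.

For one three-level chain, the diagonal resolvent element at an end is $(\zeta^2-1)/[\zeta(\zeta^2-2)]$, and the end-to-end element is $1/[\zeta(\zeta^2-2)]$. Hence

$$
g(\zeta):=B^\dagger G_0(\zeta)B=\frac{m(\zeta^2-1)+\mathcal A}{p(\zeta)},\qquad p(\zeta)=m\zeta(\zeta^2-2).\tag{4}
$$

Caging makes this propagator strictly nearest-neighbor. At a real energy $E\notin F$,

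$$
V^{-1}-g(E)=\frac{\varepsilon-h_\lambda}{p(E)},\qquad \varepsilon=m(1-E^2),\qquad \lambda=\frac{mE(2-E^2)}{W}.\tag{5}
$$

Strong disorder in the cage is thus weak disorder in $h_\lambda$. The map $\Phi(E,W)=(\varepsilon,\lambda)$ is injective and has nonzero Jacobian on $(\mathbb R\setminus F)\times(0,\infty)$.

Equation (5) is not a unitary equivalence, because each energy of $H$ corresponds to a different operator $h_\lambda$. The next theorem shows what it nevertheless preserves.

Let $\mu^H_{x,W}$ and $\mu^h_{x,\lambda}$ be the spectral measures of $b_x$ and $\delta_x$. Write $G=(E+i\eta-H)^{-1}$ and $R=(\varepsilon+i\eta-h_\lambda)^{-1}$. On $\mathbb Z^d$, let $X$ be the first cell coordinate. The regularized Kubo conductivities are

$$
\sigma_H(E,\eta)=\frac{\eta^2}{\pi}\|[X,G]\|_2^2,\qquad \sigma_h(\varepsilon,\eta)=\frac{\eta^2}{\pi}\|[X,R]\|_2^2,\tag{6}
$$

where $\|O\|_2^2=\mathbb E\sum_n\|On\|^2$, the sum running over the sites $n$ of cell $0$.

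**Theorem 1 (duality).** *Let $E\notin F$ and $(\varepsilon,\lambda)=\Phi(E,W)$. Parts (a) and (b) hold for every configuration of nonzero real $u_x$.*

*(a) $E$ is in the spectrum of $H$ if and only if $\varepsilon$ is in the spectrum of $h_\lambda$.*

*(b) The measures $\mu^H_{x,W}(dE)\,dW$ and $\mu^h_{x,\lambda}(d\varepsilon)\,d\lambda$ have the same null sets under $\Phi$. This remains true when both spectral measures are replaced by their absolutely continuous, singular continuous or pure point parts. The $b_x$ generate the whole spectral subspace of $H$ outside $F$.*

*(c) On $\mathbb Z^d$ with uniform $u_x$, there are $c,C>0$, independent of $0<\eta\le1$, such that*

$$
c\,\sigma_h(\varepsilon,\eta)-C\eta\le\sigma_H(E,\eta)\le C\,\sigma_h(\varepsilon,\eta)+C\eta .
$$

**Cage dynamics at weak disorder.** For small $W$, the dual disorder $|\lambda|$ is large except near the flat bands. There $|\varepsilon|\approx m$, so a large $m$ places $\varepsilon$ outside the dual spectrum. This is the purpose of the side arm, and it gives localization at all energies.

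**Theorem 2 (insulator).** *Let $m\ge10\nu^2$ on $\mathbb Z^d$, or $m\ge10\nu^5$ on the Bethe lattice, and set $q=2\nu/\sqrt{m/2-\nu}<1$. For every $0<W\le1$ there is a constant $C$ such that, for all sites $n,n'$ whose cells are at distance $\ell$,*

$$
\mathbb E\,\sup_t|\langle n|e^{-iHt}|n'\rangle|\le C\,q^{2\ell/3}.\tag{7}
$$

*Almost surely, $H$ has pure point spectrum.*

As in Ref. [7], spreading can be measured by the second moment $\mathcal D^2(t)$ of the cell position after exciting a single site. We sum it over the initial sites of cell $0$. Equation (7) gives $\mathbb E\sup_t\mathcal D^2(t)<\infty$.

**Inverse Anderson transition.** We use the following results on $h_\lambda$.

- **A1** [9]. On $\mathbb Z^d$ with $d\ge3$ and uniform $u_x$, there are an open interval $I\subset(-2d,2d)$ and $\lambda_*>0$ with the following property. For each $0<\lambda<\lambda_*$, the spectrum in $I$ is almost surely purely absolutely continuous.
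- **A2** [11, Theorem 1 and Sec. 2.1]. For $d=3$, with the same $I$ and after decreasing $\lambda_*$, the limit $\lim_{\eta\downarrow0}\sigma_h(\varepsilon,\eta)$ is finite and positive for every $\varepsilon\in I$ and $0<\lambda<\lambda_*$.
- **A3** [16,10]. For $d=1,2$, uniform $u_x$ and each $\lambda>0$, the spectrum is almost surely pure point.
- **A4** [17]. On the Bethe lattice, the conclusion of A1 holds with $I=(-1,1)$, both for uniform $u_x$ and for independent equiprobable $u_x=\pm1$.
- **A5** [18, Sec. 2]. On the Bethe lattice, take independent standard Cauchy $u_x$ and $\lambda>0$. Put $K=\nu-1$, and let $\Gamma$ be the root of $K\Gamma^2+(\varepsilon+i\lambda)\Gamma+1=0$ in the upper half-plane. The spectrum is almost surely purely absolutely continuous on any interval where $|\Gamma|>1/K$.

A1, A2 and the case $d=2$ of A3 come from preprints whose proofs we have not checked. Ref. [11] itself notes that it awaits independent verification. The other inputs are refereed.

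Define the energy window and threshold

$$
\mathcal W=\{E:\ m(1-E^2)\in I\},\qquad W_*=1.1\,m/\lambda_* .
$$

The window consists of two open intervals and does not depend on $W$.

**Theorem 3 (metal).** *Let $m\ge\nu$. The inputs A1–A5 imply the following.*

*(i) On $\mathbb Z^d$ with $d\ge3$, for almost every $W>W_*$, almost surely the spectrum of $H$ contains $\mathcal W$ and is purely absolutely continuous there.*

*(ii) On $\mathbb Z^3$, for every $W>W_*$ and every $E\in\mathcal W$,*

$$
0<\liminf_{\eta\downarrow0}\sigma_H(E,\eta)\le\limsup_{\eta\downarrow0}\sigma_H(E,\eta)<\infty .
$$

*Moreover, spreading is at least diffusive:*

$$
\liminf_{\tau\to\infty}\frac{\overline{\mathcal D^2}(\tau)}{\tau}>0,\qquad \overline{\mathcal D^2}(\tau)=\frac2\tau\int_0^\infty e^{-2t/\tau}\,\mathbb E\,\mathcal D^2(t)\,dt.\tag{8}
$$

*(iii) On $\mathbb Z$ and $\mathbb Z^2$, for almost every $W>0$, the spectrum is almost surely pure point.*

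*(iv) On the Bethe lattice, (i) holds for uniform $u_x$, and also for independent binary potentials $V_x=\pm W$.*

*(v) On the Bethe lattice with $m=\nu$, let the $V_x$ be independent Cauchy variables of half-width $W$. For almost every $W>0$, however small, the conclusion of (i) holds in the window*

$$
\max\{0,\ 2-(1-2/\nu)^2W^2\}<E^2<2.\tag{9}
$$

Theorems 2 and 3 together give the transition. One fixed cubic lattice with $m\ge360$ is caged at $W=0$, exponentially localized for $0<W\le1$, and conducting for $W>W_*$. Its conductivity is finite, whereas the ballistic chain of Refs. [6,7] has divergent conductivity. On the Bethe lattice, Theorem 2 and part (iv) give an insulator-to-metal transition from refereed inputs alone.

The mechanism can be read from Eq. (5). A large potential of either sign blocks the path through a B site and so spoils the AB cancellation. The scattering that remains is proportional to $1/V_x$, and it weakens as the disorder grows.

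**Conclusion.** In these cages, the inverse Anderson transition is the ordinary Anderson transition for the reciprocal potential. It needs no correlations between site energies, it separates a disordered insulator from a metal, and it first occurs in three dimensions.

The results have three limitations. The disorder acts on one sublattice. The statements on spectral type in Theorem 3 allow a null set of exceptional $W$. We also do not locate the phase boundary between $W=1$ and $W_*$. The particular potential distribution on $\mathbb Z^d$ is dictated by A1–A3. Since Theorem 1(b) is deterministic, spectral results for other distributions will transfer in the same way.

---

## Supplemental Material

Boundary values of Poisson transforms, spectral averaging, the Wegner bound and the RAGE theorem are used in their standard forms [19].

### S1. Proof of Theorem 1

Let $\zeta=E+i\eta$ with $0<\eta\le1$. Constants are uniform for $(E,W)$ in compact subsets of the domain of $\Phi$. The symbol $\asymp$ denotes two-sided bounds with such constants.

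*Scattering formula.* We have

$$
-\operatorname{Im}g(\zeta)=\eta B^\dagger G_0^\dagger G_0B\ge\frac{\eta}{(|\zeta|+\sqrt2)^2}.
$$

Since $V^{-1}$ is self-adjoint and $g$ is bounded, $T=(V^{-1}-g(\zeta))^{-1}$ exists and $\|T\|\le C/\eta$. Moreover,

$$
G=G_0+G_0B\,T\,B^\dagger G_0 .\tag{S1}
$$

To check this for possibly unbounded $V$, put $\varphi=TB^\dagger G_0f$ and $\psi=G_0(f+B\varphi)$. Then $B^\dagger\psi=V^{-1}\varphi$, so $\psi$ lies in the domain of $H$ and $(\zeta-H)\psi=f$.

The operator $G_0B$ is uniformly bounded and has the uniformly bounded left inverse $B^\dagger(\zeta-H_0)$. Likewise, $B^\dagger G_0$ has the right inverse $(\zeta-H_0)B$.

*Comparison of resolvents.* Put $\tilde R=p(E)R$. By Eq. (5),

$$
T^{-1}=\tilde R^{-1}+Y,\qquad Y=g(E)-g(\zeta)-\frac{i\eta}{p(E)},\qquad\|Y\|\le C\eta .
$$

The resolvent identity gives

$$
T=(1-TY)\tilde R=\tilde R(1-YT),\qquad \tilde R=(1+\tilde RY)T=T(1+Y\tilde R).\tag{S2}
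$$

Because $\|T\|,\|\tilde R\|\le C/\eta$, all four factors in parentheses stay bounded as $\eta\downarrow0$.

*Part (a).* By (S1) and the one-sided inverses, $\|G\|$ stays bounded as $\eta\downarrow0$ exactly when $\|T\|$ does. By (S2), this happens exactly when $\|R\|$ stays bounded.

*Part (b).* Equation (S1) gives $Gb_x=(u_x/W)\,G_0BT\delta_x$. The Poisson transforms of the two spectral measures are $P^H_x=\eta\|Gb_x\|^2/\pi$ and $P^h_x=\eta\|R\delta_x\|^2/\pi$. By (S2),

$$
P^H_x(E,W;\eta)\asymp u_x^2\,P^h_x(\Phi(E,W);\eta).\tag{S3}
$$

Integrate (S3) over $(E,W)$ against a continuous, compactly supported $f\ge0$, and change variables on the right. For each fixed $W$ or $\lambda$, the Poisson transform converges weakly to the spectral measure and has total mass one. Dominated convergence as $\eta\downarrow0$ therefore yields

$$
\int f\,\mu^H_{x,W}(dE)\,dW\asymp u_x^2\int (f\circ\Phi^{-1})\,|\det D\Phi^{-1}|\;\mu^h_{x,\lambda}(d\varepsilon)\,d\lambda .
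$$

Since $f$ is arbitrary, the two measures have the same null sets.

The absolutely continuous part of a finite measure is its restriction to $\{\limsup_{\eta\downarrow0}P<\infty\}$. Its pure point part is its restriction to $\{\lim_{\eta\downarrow0}\eta P>0\}$, and its singular continuous part is the remainder. By (S3), $\Phi$ matches these three Borel sets for $H$ with those for $h_\lambda$. This proves the statement for each type.

Finally, suppose $\psi$ is orthogonal to the cyclic subspaces of all $b_x$. Then $B^\dagger G\psi=0$, so $G\psi=G_0\psi$ for all nonreal $\zeta$. The spectral measure of $\psi$ is therefore supported in $F$.

*Part (c).* For translation-covariant random operators, stationarity gives $\|O^\dagger\|_2=\|O\|_2$. Hence $\|LOL'\|_2\le\|L\|\,\|O\|_2\,\|L'\|$ for uniformly bounded covariant $L,L'$. Since $V$ commutes with $X$,

$$
[X,T]=\frac{T[X,\mathcal A]T}{p(\zeta)},\qquad [X,R]=R[X,\mathcal A]R .
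$$

Apply (S2) to both resolvents in either expression, keeping the bounded factors on the outside. This gives $\|[X,T]\|_2\asymp\|[X,R]\|_2$.

Now commute (S1) with $X$. By the one-sided inverses, the term $G_0B[X,T]B^\dagger G_0$ has $\|\cdot\|_2$ norm comparable to $\|[X,R]\|_2$. Since $G_0$ has finite range, the other terms have norm at most $C(1+\|T\|_2)\le C'(1+\|R\|_2)$. The Wegner bound gives $\eta\|R\|_2^2\le\pi/(2|\lambda|)$, so these terms are $O(\eta^{-1/2})$. Multiplying by $\eta$ and squaring proves (c). ∎

### S2. Proof of Theorem 2

We adapt the fractional-moment and eigenfunction-correlator methods [20] to the operator $T$.

First keep the potential only on a finite set $\Lambda$ of vertices, and call the Hamiltonian $H^\Lambda$. Equations (4), (5) and (S1) hold with $B$ and $\mathcal A$ restricted to $\Lambda$. The matrix $T$ is then rational in $\zeta$, and (S1) implies

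$$
T=V+VB^\dagger GBV.\tag{S4}
$$

The spectrum of $H^\Lambda$ is a finite set. Denote its eigenprojections by $\Pi_E$. No constant below depends on $\Lambda$.

*Step 1: the dual disorder is large on the spectrum.* Every eigenvalue $E\notin F$ lies in the closed set $\Sigma=\{E:|\varepsilon|\le\nu+|\lambda|\}$. We claim that

$$
|\lambda|\ge m/2-\nu\quad\text{on }\Sigma.\tag{S5}
$$

This is immediate if $|\varepsilon|\ge m/2$. Otherwise $1/2<E^2<3/2$, so $|E(2-E^2)|>1/2$ and $|\lambda|>m/(2W)\ge m/2$.

Since $\lambda=0$ on $F$, the set $\Sigma$ is disjoint from $F$. Consequently

$$
\|G_0(E)\|^2\le\frac{C}{1+E^2}\quad\text{on }\Sigma.\tag{S6}
$$

*Step 2: fractional moments.* For fixed $E\in\Sigma$, let $R^\Lambda=(\varepsilon-h_\lambda^\Lambda)^{-1}$, which exists almost surely. Put

$$
f^\Lambda_{yx}=R^\Lambda_{yx}/R^\Lambda_{xx}=T_{yx}/T_{xx}.
$$

Then $f^\Lambda_{xx}=1$. For $y\ne x$, the resolvent identity gives

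$$
f^\Lambda_{yx}=\sum_{x'\in\Lambda,\ x'\sim x}R^{\Lambda\setminus x}_{x'x'}\,f^{\Lambda\setminus x}_{yx'} .
$$

In particular, $f^\Lambda_{yx}$ is a rational function of $E$ that does not depend on $u_x$.

In each summand, the second factor is independent of $u_{x'}$. The first factor equals $(\alpha-\lambda u_{x'})^{-1}$, with $\alpha$ independent of $u_{x'}$. We have

$$
\frac12\int_{-1}^1|\alpha-\lambda u|^{-1/2}du\le2|\lambda|^{-1/2},
$$

and $2\nu|\lambda|^{-1/2}\le q<1$ by (S5). Subadditivity of the square root and induction on $|\Lambda|$ give

$$
\mathbb E\,|f^\Lambda_{yx}(E)|^{1/2}\le q^{\operatorname{dist}(x,y)},\qquad E\in\Sigma.\tag{S7}
$$

*Step 3: eigenvalues outside $F$.* Let $Z_E$ be the residue of $T$ at such an eigenvalue. By (S4) and (S1),

$$
Z_E=VB^\dagger\Pi_EBV\ge0,\qquad \Pi_E=G_0(E)BZ_EB^\dagger G_0(E).\tag{S8}
$$

Define the measure $\omega_x=\sum_{E\notin F}(1+E^2)^{-1}Z_E(x,x)\,\delta_E$. Since $V_xb_x=(H^\Lambda-H_0)b_x$,

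$$
\omega_x(\mathbb R)\le\|(H^\Lambda-i)^{-1}V_xb_x\|^2\le(1+\sqrt2)^2<6 .
$$

Also, $\omega_x$ is bounded by $V_x^2\,\mathbf 1_\Sigma/(1+E^2)$ times the spectral measure of $b_x$. Spectral averaging states that this spectral measure, integrated over $V_x\in\mathbb R$, is Lebesgue measure. The density of $V_x$ is at most $W/(2V_x^2)$. Averaging over $V_x$ alone therefore gives

$$
\mathbb E_{V_x}\,\omega_x(dE)\le\frac W2\,\frac{\mathbf 1_\Sigma(E)\,dE}{1+E^2}.\tag{S9}
$$

If $Z_E(x,x)>0$, then $Z_E(y,x)=f_{yx}(E)Z_E(x,x)$. If $Z_E(x,x)=0$, positivity forces $Z_E(y,x)=0$. Thus

$$
Q(y,x):=\sum_{E\notin F}\frac{|Z_E(y,x)|}{1+E^2}=\int|f_{yx}|\,d\omega_x .
$$

Positivity also gives $|Z_E(y,x)|^2\le Z_E(x,x)Z_E(y,y)$, so $\int|f_{yx}|^2d\omega_x\le\omega_y(\mathbb R)<6$. By Hölder's inequality,

$$
\mathbb E\,Q(y,x)\le6^{1/3}\Big(\mathbb E\int|f_{yx}|^{1/2}d\omega_x\Big)^{2/3}\le C\,q^{2\operatorname{dist}(x,y)/3}.
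$$

The last step uses the independence of $f_{yx}$ from $V_x$, then (S9), then (S7).

For a site $n$, the vector $B^\dagger G_0(E)n$ is supported within distance one of the cell of $n$. Equations (S6) and (S8) now imply

$$
\mathbb E\sum_{E\notin F}|\langle n|\Pi_E|n'\rangle|\le C\,q^{2\ell/3}.\tag{S10}
$$

*Step 4: the flat-band energies.* Let $E_j\in F$, and let $\Pi^0_j$ be the corresponding finite-range projection of $H_0$. The residue of $g$ at $E_j$ is

$$
\gamma_j=\frac{m(E_j^2-1)+\mathcal A}{p'(E_j)},\qquad E_j^2-1=\pm1 .
$$

Since $m>\nu$, a Neumann series gives $|\gamma_j^{-1}(x,y)|\le C(\nu/m)^{\operatorname{dist}(x,y)}$. Near $E_j$ we have $T=-(\zeta-E_j)\gamma_j^{-1}+O((\zeta-E_j)^2)$. Taking the residue of (S1) gives

$$
\Pi_{E_j}=\Pi^0_j-\Pi^0_jB\gamma_j^{-1}B^\dagger\Pi^0_j .
$$

As $\nu/m\le q\le q^{2/3}$, these three projections also obey the bound in (S10).

*Step 5: infinite volume.* Steps 3 and 4 prove Eq. (7) for $H^\Lambda$. Finitely supported vectors form a core for $H$, so $e^{-iH^\Lambda t}\to e^{-iHt}$ strongly as $\Lambda$ exhausts the graph. Fatou's lemma gives Eq. (7) for $H$.

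The bound is summable over $n$. On $\mathbb Z^d$ this follows from $q<1$. On the Bethe lattice, $m\ge10\nu^5$ gives $q^{2/3}<1/\nu$. Almost surely, then, $\sum_n\sup_t|\langle n|e^{-iHt}|n'\rangle|^2<\infty$ for every $n'$. The RAGE theorem excludes continuous spectrum. ∎

### S3. Proof of Theorem 3

All distributions used are symmetric, so $h_{-\lambda}$ and $h_\lambda$ have the same law. Since $I\subset(-m,m)$, the window $\mathcal W$ lies in $0<|E|<\sqrt2$. There $|E(2-E^2)|\le\frac43\sqrt{2/3}<1.1$. Hence $E\in\mathcal W$ and $W>W_*$ imply $\varepsilon\in I$ and $0<|\lambda|<\lambda_*$.

*Parts (i) and (iv).* By A1 or A4 and Fubini's theorem, almost every configuration has no singular spectrum in $I$ for almost every $|\lambda|<\lambda_*$. By Theorem 1(b), the same configuration gives $H$ no singular spectrum in $\mathcal W$ for almost every $W>W_*$. Fubini's theorem exchanges the quantifiers again.

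It remains to show that $\mathcal W$ lies in the spectrum. Almost surely, for each $v$ in the support of the distribution of $u_x$, there are arbitrarily large balls on which $u$ is arbitrarily close to $v$. By Weyl's criterion, the spectrum of $h_\lambda$ contains $\operatorname{spec}(\mathcal A)+\lambda v$, simultaneously for all $\lambda$.

For uniform $u_x$, take $v=0$. For binary $u_x$, take $v=1$ and, without loss of generality, $\lambda_*\le1$; on the Bethe lattice $\operatorname{spec}(\mathcal A)=[-2\sqrt K,2\sqrt K]$ with $K\ge2$. In both cases the spectrum contains $I$, and Theorem 1(a) applies.

*Part (ii).* The conductivity bounds follow pointwise from A2 and Theorem 1(c). Since $Xn=0$ for sites $n$ in cell $0$, Parseval's identity gives

$$
\frac{\overline{\mathcal D^2}(\tau)}{\tau}\ge\int_{\mathbb R}\sigma_H(E,1/\tau)\,dE .
$$

Restricting the integral to $\mathcal W$ and applying Fatou's lemma proves Eq. (8).

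*Part (iii).* Apply the Fubini argument above to the continuous spectrum, using A3 on the whole range of $\Phi$. The finite set $F$ carries no continuous spectrum.

*Part (v).* The reciprocal of a standard Cauchy variable is standard Cauchy, so A5 applies. Write $\Gamma=-\xi/\sqrt K$. Then

$$
\varepsilon+i|\lambda|=\sqrt K\,(\xi+\xi^{-1}),\qquad|\xi|<1 .
$$

The condition $|\Gamma|>1/K$ becomes $|\xi|>K^{-1/2}$, which is equivalent to

$$
\frac{\varepsilon^2}{(K+1)^2}+\frac{\lambda^2}{(K-1)^2}<1 .
$$

Inserting Eq. (5) with $m=\nu=K+1$ gives

$$
\frac{E^2(2-E^2)^2}{(1-2/\nu)^2W^2}<E^2(2-E^2),
$$

which is Eq. (9). The Fubini argument excludes singular spectrum in this window. The Cauchy distribution has full support, so the Weyl argument shows that $h_\lambda$ has spectrum $\mathbb R$ for all $\lambda\neq0$. By Theorem 1(a), the window lies in the spectrum of $H$. ∎
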